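\documentclass[prb,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Limits on spin wave damping in ultrathin ferromagnetic overlayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a non-magnetic metallic substrate can damp the long-wavelength spin waves of a ferromagnetic overlayer. Within the random phase approximation we obtain the best possible upper bound on the ratio of damping rate to energy at a given magnetic moment per conduction channel. It holds for any thickness, orientation and interface coupling. We also show that the substrate-induced Gilbert constant never exceeds $0.7246\ldots$. For the uniform mode of a film with wide-band contacts we prove a bound on the exact magnon self-energy, valid for arbitrary spin-conserving interactions at all frequencies, fields and temperatures.
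\end{abstract}

\maketitle

\section{Introduction}

Spin waves in metallic films a few atoms thick can be followed across the surface Brillouin zone by electron energy loss spectroscopy,\cite{vollmer} and their relaxation at the zone center is measured by ferromagnetic resonance.\cite{urban} In both regimes an adjacent non-magnetic metal may shorten their lifetimes considerably. It is therefore important to know whether a substrate can destroy the spin waves as well-defined excitations, and which properties of the system decide this.

Early work by Phan, Mathon and co-workers found the spin waves of a supported monolayer to be critically damped.\cite{phan} Barbosa et al.\cite{barbosa} computed the transverse susceptibility of one-band $(100)$ and $(110)$ monolayers in the random phase approximation (RPA). By varying the interface hopping they traced the damping to tunneling, and they found that the substrate also changes the spin wave energies. Such calculations were later extended to realistic bands,\cite{muniz,costa} and to time-dependent density functional theory.\cite{buczek} They treat one system at a time, and show that the damping is sensitive to the details of the hybridization.

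The closest general result is the mean-field theory of spin pumping.\cite{tbb,zwierzycki} A film of moment $M$ and spin mixing conductance $g$ acquires a Gilbert constant $\alpha_G=\re g/2\pi M$, and the precession term in its equation of motion is multiplied by $1-\im g/2\pi M$. The relation of this theory to linear response is understood,\cite{simanek} and similar low-frequency expansions have been made for adatoms.\cite{lounis} In the spin pumping formulas, however, $g$ and $M$ are separate inputs. For small moments the formulas by themselves allow an arbitrarily large $\alpha_G$, and a precession term that vanishes or changes sign. Nor do they control correlations beyond mean field.

Here we show that $g$ and $M$ are built from the same phase shifts, and that this restricts the damping. The precession term of a ferromagnet is always positive, and $\alpha_G\le0.7246\ldots$. Our main result, equation (\ref{bound}), is the least upper bound on the ratio of damping rate to energy at a given moment per channel. We then remove the RPA for the uniform mode and prove inequality (\ref{exact}) for the exact susceptibility. To our knowledge these bounds are new. For the overlayers of Barbosa et al. we give the dependence of the damping on the interface hopping, and find a logarithmic singularity in its dependence on wave vector.

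Section II derives the long-wavelength susceptibility. Section III establishes the bounds and shows that they cannot be improved, and section IV goes beyond the RPA. Section V treats the $(100)$ and $(110)$ overlayers, and section VI contains our conclusions.

\section{Transverse spin susceptibility at long wavelengths}

We consider a film with $n$ interacting orbitals per surface cell on a non-interacting substrate, without spin-orbit coupling. The cell may be arbitrarily large. Except in section IV, the temperature and the applied field are zero. We set $\hbar=1$, measure energies from the Fermi level, and write $\int_k$ for the average over the surface Brillouin zone.

In the Hartree-Fock (HF) state, orbital $i$ has moment $m_i=\langle n_{i\up}-n_{i\dn}\rangle$ and exchange splitting $\Delta_i=\sum_jU_{ij}m_j$. The matrix $U$ is real, symmetric and positive definite, and it is diagonal for the Hubbard model. By a ferromagnet we mean that all $\Delta_i>0$. We denote by $\Delta$ the vector, and by $\hat\Delta$ the diagonal matrix, with entries $\Delta_i$. The Green functions of the film are the $n\times n$ matrices
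\begin{equation}
G_\sigma=L_\sigma^{-1},\qquad L_\sigma(k,z)=z-H_\sigma(k)-\Sigma(k,z),\qquad L_\up-L_\dn=\hat\Delta ,
\label{green}
\end{equation}
where the spin-independent self-energy $\Sigma$ accounts for all non-interacting orbitals.

Let $\Lambda(k)=i(\Sigma-\Sigma^\dagger)$ at $z=i0$. Its rank is the number of propagating substrate channels that couple to the film at the Fermi level. The two quantities that will control the damping are
\begin{equation}
N=\int_k\operatorname{rank}\Lambda(k),
\end{equation}
the number of such channels per cell and spin, and the total moment per cell $M$. The latter is measured in Bohr magnetons and includes the polarization of the substrate.

We use $\chi(\omega)=i\int_0^\infty dt\,e^{i\omega t}\langle[S^+(t),S^-(0)]\rangle$, whose sign is opposite to that in reference \onlinecite{barbosa}. The RPA equation $\chi=\chi^{HF}+\chi^{HF}U\chi$ has the solution
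\begin{equation}
\chi=U^{-1}K^{-1}U^{-1}-U^{-1},\qquad K=U^{-1}-\chi^{HF},
\label{rpa}
\end{equation}
where
\begin{align}
\chi^{HF}_{ij}(q,\omega)&=\int d\epsilon\,d\epsilon'\,P_{ij}(q;\epsilon,\epsilon')\,\frac{f(\epsilon)-f(\epsilon')}{\epsilon'-\epsilon-\omega-i0},
\label{hf}\\
P_{ij}(q;\epsilon,\epsilon')&=\int_k\rho^\dn_{ij}(k+q,\epsilon')\,\rho^\up_{ji}(k,\epsilon).
\end{align}
Here $f$ is the Fermi function and $\rho^\sigma=i(G_\sigma-G_\sigma^\dagger)/2\pi$. The identity $G_\dn\hat\Delta G_\up=G_\dn-G_\up$ gives the usual sum rule $\chi^{HF}(0,0)\Delta=m$. Hence $K(0,0)\Delta=0$, which is the Goldstone mode.

We make two assumptions.

(i) The ferromagnetic state is stable: the zero eigenvalue of the Hermitian matrix $K(0,0)$ is simple, and $K(q,0)$ is positive definite for small $q\ne0$.

(ii) The Fermi level is not singular: $P$ is H\"older continuous near $q=\epsilon=\epsilon'=0$, the $k$-averaged densities of states are bounded near the Fermi level, and $\Sigma$ and $G_\sigma$ have finite limits at $z=i0$ for almost every $k$.

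Condition (ii) allows surface states that cross the Fermi level. We check it for the $(100)$ overlayer in section V.

Changing variables to $u=\epsilon'-\epsilon$ in equation (\ref{hf}), we find $K(q,\omega)=K(q,0)-\omega B(q,\omega)$, with
\begin{equation}
B(q,\omega)=\int\frac{du}{u-\omega-i0}\int_0^1ds\,P\big(q;-su,(1-s)u\big).
\label{B}
\end{equation}
Near $u=0$ this is the Cauchy integral of a H\"older continuous function, which is continuous up to the real axis by the Plemelj-Privalov theorem. Away from $u=0$ the denominator is regular, and the spectral measures are weakly continuous in $q$ and have no point mass at the Fermi level. Thus $B$ is continuous at the origin for $\im\omega\ge0$, and we may define
\begin{equation}
Z=\Delta^TB(0,0)\,\Delta .
\end{equation}

Let $W(q)/|\Delta|^2$ be the smallest eigenvalue of $K(q,0)$. Its eigenvector tends to $\Delta/|\Delta|$ as $q\to0$, while the other eigenvalues stay away from zero. Eliminating the other eigenvectors therefore changes the corresponding diagonal element of $K(q,\omega)$ only by $O(\omega^2)$. Since $U^{-1}\Delta=m$, equation (\ref{rpa}) gives
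\begin{equation}
\chi_{ij}(q,\omega)=\frac{m_im_j+o(1)}{W(q)-[Z+o(1)]\,\omega}+O(1),\qquad q,\omega\to0 .
\label{pole}
\end{equation}
Ordinarily $W(q)$ is quadratic in $q$ and describes the exchange stiffness, but we shall not need this.

Writing $W/Z=E-i\Gamma$, we see that the energy $E$ and the damping rate $\Gamma$ of a long-wavelength spin wave satisfy
\begin{equation}
\Gamma/E=\im Z/\re Z=\tan\phi,\qquad\phi=\arg Z ,
\label{ratio}
\end{equation}
for every direction of $q$. The angle $\phi$ also fixes the line shape at real frequencies. For $\phi>0$, $\im\chi_{ii}$ is proportional to $(y+y^{-1}-2\cos\phi)^{-1}$, with $y=|Z|\omega/W$. The peak lies at $W/|Z|$, and its full width at half maximum, divided by its position, is
\begin{equation}
2\sqrt{(1-\cos\phi)(3-\cos\phi)} .
\label{fwhm}
\end{equation}

To calculate $Z$ we first broaden all levels by $\eta>0$, replacing $z$ by $z+i\eta\,{\rm sgn}(\im z)$ at fixed $H_\sigma$. All Green functions are then bounded uniformly in $k$. At an imaginary frequency $i\Omega$, with $\Omega>0$, equation (\ref{hf}) reads
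\begin{equation}
\Delta^T\chi^{HF}(0,i\Omega)\Delta=-\int_k\int\frac{d\nu}{2\pi}\Tr\big[\hat\Delta G_\up\hat\Delta\tilde G_\dn\big],
\end{equation}
where $G_\up=G_\up(k,i\nu)$ and $\tilde G_\dn=G_\dn(k,i\nu+i\Omega)$. The matrix $Q=L_\sigma(i\nu+i\Omega)-L_\sigma(i\nu)$ does not depend on spin, and $\hat\Delta=G_\up^{-1}-\tilde G_\dn^{-1}+Q$. Using this relation twice, we obtain
\begin{equation}
\Tr\big[\hat\Delta G_\up\hat\Delta\tilde G_\dn\big]=\Tr\big[\hat\Delta(\tilde G_\dn-G_\up)\big]+\Tr\big[Q(\tilde G_\dn-G_\up)+Q\tilde G_\dn QG_\up\big].
\label{ward}
\end{equation}

A shift of $\nu$ shows that the integral of the first trace is independent of $\Omega$. In the second trace we distinguish two ranges of $\nu$. Outside $-\Omega<\nu<0$ we have $Q=i\Omega\,\partial_zL+O(\Omega^2)$. To first order this range contributes $i\Omega$ times
\begin{equation}
\int_k\int\frac{d\nu}{2\pi}\,\partial_z\ln\frac{\det L_\up}{\det L_\dn}=\frac1\pi\int_k\arg\frac{\det L_\dn(k,i\eta)}{\det L_\up(k,i\eta)}=M ,
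\label{friedel}
\end{equation}
where the argument is followed continuously from $z=i\infty$. The last equality holds because the integrand on the left is the trace, over film and substrate, of the difference between the full Green functions of the two spins. This is the Friedel sum rule.\cite{friedel}

For $-\Omega<\nu<0$ the two energies lie on opposite sides of the real axis, and $Q\to i\Lambda$, where now $\Lambda=-i(L_\sigma-L_\sigma^\dagger)\ge2\eta$ is evaluated at $z=i\eta$. We introduce the unitary matrices
\begin{equation}
r_\sigma=1-i\Lambda^{1/2}G_\sigma(k,i\eta)\Lambda^{1/2}.
\label{refl}
\end{equation}
For $\eta\to0$ they are the reflection matrices at the Fermi level, up to a spin-independent unitary factor. The second trace in equation (\ref{ward}) tends to $\Tr(1-r_\dn r_\up^\dagger)$, and the range has length $\Omega$. Adding the two contributions gives
\begin{equation}
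Z=M+\frac{ig}{2\pi},\qquad g=\int_k\Tr\big(1-r_\dn r_\up^\dagger\big).
\label{Z}
\end{equation}
This is the spin pumping formula,\cite{tbb,zwierzycki} now for spin waves in a general film. The derivation identifies the moment in it as exactly the quantity (\ref{friedel}), which is essential in what follows.

It remains to check that the broadened $Z$ tends to the original one. Broadening convolves $P$ with a Lorentzian in each energy. The part of $P$ near the origin converges uniformly and keeps its H\"older bound. Because the densities of states are bounded, the rest contributes near the origin a term that is $O(\eta)$ and has bounded derivatives. Away from $u=0$ weak convergence suffices. Hence the integral (\ref{B}) converges to its value at $\eta=0$.

\section{Limits on the spin wave damping}

We first show that $M$ and $g$ are determined by the same phases. Keep $\eta>0$ and interpolate between the two spins by $L_\lambda=L_\dn+\lambda\hat\Delta$, with $0\le\lambda\le1$. At $z=i\eta$ we can write $L_\lambda=\frac12\Lambda^{1/2}(A_\lambda+i)\Lambda^{1/2}$, where $A_\lambda$ is Hermitian and $A_\lambda-A_0=2\lambda\Lambda^{-1/2}\hat\Delta\Lambda^{-1/2}$. Equation (\ref{refl}) becomes $r_\lambda=(A_\lambda-i)(A_\lambda+i)^{-1}$, so that
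\begin{equation}
r_\lambda r_0^\dagger-1=2i\,(A_\lambda+i)^{-1}(A_\lambda-A_0)(A_0-i)^{-1}.
\label{flow}
\end{equation}

To first order in $\lambda$ the right side is $i$ times a positive definite matrix. All eigenvalues of $r_\lambda r_0^\dagger$ therefore leave the point $1$ counterclockwise. None returns to it, because the right side is invertible for every $\lambda>0$. The eigenvalues of $r_\up r_\dn^\dagger$ are thus $e^{2i\theta_l}$, where the continuously followed phases satisfy $0<\theta_l<\pi$.

Since $\det r_\lambda=(\det L_\lambda)^*/\det L_\lambda$, the sum of the $\theta_l$ equals $\arg(\det L_\dn/\det L_\up)$, followed continuously in $\lambda$. This is the same branch as in equation (\ref{friedel}), because $L_\lambda(z)$ is invertible for all $\lambda$ and all $\im z>0$. Equations (\ref{friedel}) and (\ref{Z}) now read
\begin{equation}
M=\frac1\pi\int_k\sum_{l=1}^n\theta_l,\qquad
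Z=\frac1\pi\int_k\sum_{l=1}^n\big(\theta_l-\sin\theta_l\cos\theta_l+i\sin^2\theta_l\big).
\label{phases}
\end{equation}
The integrands are bounded, so these formulas survive the limit $\eta\to0$, with $0\le\theta_l\le\pi$. In that limit $r_\sigma$ is the identity on the kernel of $\Lambda(k)$. Hence at most $\operatorname{rank}\Lambda(k)$ of the phases differ from both $0$ and $\pi$. A phase equal to $\pi$ adds to the moment without adding to the damping.

Two bounds follow at once. First, $\theta>\sin\theta\cos\theta$ for $\theta>0$, so
\begin{equation}
\re Z>0 .
\end{equation}
The substrate can neither stop nor reverse the precession. As $0\le\phi<\pi/2$, the relative width (\ref{fwhm}) is always less than $2\sqrt3$. Second,
\begin{equation}
\alpha_G=\frac{\im Z}{M}\le\max_\theta\frac{\sin^2\theta}{\theta}=\frac{\sin^2\theta_*}{\theta_*}=0.7246\ldots ,
\label{gilbert}
\end{equation}
where $\theta_*=1.1655\ldots$ is the root of $\tan\theta=2\theta$ in $(0,\pi/2)$.

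We now maximize $\Gamma/E$ at a given moment per channel. Let
\begin{equation}
\mu=\pi M/N ,
\end{equation}
and for $R>0$ define $F(\theta)=\sin^2\theta+R\sin\theta\cos\theta$. Suppose we can find $a,b\ge0$ such that
\begin{equation}
F(\theta)\le a+b\theta\quad(0\le\theta\le\pi),\qquad a+b\mu=R\mu .
\label{line}
\end{equation}
We apply this inequality to the phases strictly between $0$ and $\pi$, and use $F=0\le b\theta$ for the others. Then
\begin{equation}
\pi(\im Z-R\re Z)=\int_k\sum_lF(\theta_l)-R\pi M\le aN+(b-R)\pi M=0 ,
\end{equation}
which means that $\Gamma/E\le R$.

For $\mu\ge\theta_*$ we take $R=4\mu/(4\mu^2-1)$, $b=0$ and $a=\max F=(1+\sqrt{1+R^2})/2$. This gives $a=4\mu^2/(4\mu^2-1)=R\mu$, as required.

For $\mu\le\theta_*$ we write $s=\sin\mu$ and $c=\cos\mu$, and take $R=s^2/(\mu-sc)$, so that $F(\mu)=R\mu$. The tangent to $F$ at $\theta=\mu$ has coefficients
\begin{equation}
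a=\frac{2\mu s\,(s-\mu c)}{\mu-sc}>0,\qquad b=\frac{s\,(2\mu c-s)}{\mu-sc}\ge0 ,
\end{equation}
where the signs follow from $\mu<\tan\mu\le2\mu$. To see that the tangent lies above $F$, put $R=\cot\beta$ with $0<\beta<\pi/2$. Since $Rs-c=(s-\mu c)/(\mu-sc)>0$, we have $\beta<\mu$. Moreover,
\begin{equation}
\frac{d}{d\theta}\big[a+b\theta-F(\theta)\big]=2\sqrt{1+R^2}\,\sin(\theta+\mu-\beta)\sin(\theta-\mu).
\end{equation}
The bracket thus decreases to zero at $\theta=\mu$, increases up to $\theta=\pi-\mu+\beta$, and then decreases to $a+b\pi>0$. This proves (\ref{line}).

We conclude that every ferromagnetic overlayer satisfying (i) and (ii) obeys, in the RPA and at long wavelengths,
\begin{equation}
\frac{\Gamma}{E}\le R(\mu)=
\begin{cases}
\dfrac{\sin^2\mu}{\mu-\sin\mu\cos\mu}, & 0<\mu\le\theta_*,\\[3mm]
\dfrac{4\mu}{4\mu^2-1}, & \mu\ge\theta_* .
\end{cases}
\label{bound}
\end{equation}
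The function $R$ is continuous and decreasing, and equals one at $\mu=(1+\sqrt2)/2$. Overdamped spin waves, with $\Gamma>E$, therefore require
\begin{equation}
M/N<(1+\sqrt2)/2\pi=0.384\ldots .
\end{equation}

The second expression in (\ref{bound}) uses only equation (\ref{Z}) and the unitarity of $r_\sigma$, and is an upper bound whenever $\mu>1/2$. Unitarity alone gives no bound for $\mu\le1/2$. It is the relation (\ref{phases}) that keeps the damping finite there, and that lowers the bound for all $\mu<\theta_*$.

We next show that (\ref{gilbert}) and (\ref{bound}) cannot be improved. Take a square lattice of ``open'' orbitals, each attached to its own half-filled semi-infinite chain, so that $\Sigma(i0)=-i\gamma$. Place their majority levels at $\gamma\cot\theta_0$, with $0<\theta_0<\pi/2$. Add a periodic array of ``closed'' orbitals, $p$ per open orbital on average, each bonded only to one open orbital and having a negative majority level. These bonds, and those between neighboring open orbitals, have hopping $\tau$. All orbitals have the same splitting $\Delta_0$. We choose $\Delta_0$ large and then $\tau$ small.

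All the $m_i$ are then positive. The state is a self-consistent HF solution of the Hubbard model with $U_i=\Delta_0/m_i$ and bare levels $\epsilon_{i\up}-U_i\langle n_{i\dn}\rangle$. Condition (ii) holds because the spectral densities are smooth near the Fermi level.

To check (i), note that the rows of the static matrix $K$ in real space sum to zero. On a bond, to order $\tau^2$,
\begin{equation}
-\Delta_0^2K_{ij}=-\tau^2\Delta_0^2\int\frac{d\nu}{2\pi}\,G_{i\up}G_{j\up}G_{i\dn}G_{j\dn}
\;\longrightarrow\;\tau^2\!\int d\epsilon\,d\epsilon'\,\rho^\up_i(\epsilon)\rho^\up_j(\epsilon')\frac{f(\epsilon)-f(\epsilon')}{\epsilon'-\epsilon}>0 .
\end{equation}
Here the $G_{i\sigma}$ refer to $\tau=0$, and we used $\Delta_0G_{i\dn}\to-1$ for $\Delta_0\to\infty$. This is ferromagnetic double exchange.\cite{anderson} The elements between orbitals $d\ge2$ bonds apart are bounded by $({\rm const}\times\tau)^{2d}$. For small $\tau$, $K$ is therefore dominated by the Laplacian of a connected network with positive weights, and (i) follows.

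In the limit considered, each open orbital gives a phase $\theta_0$ and each closed one a phase $\pi$, so $\mu=\theta_0+\pi p$. The choice $p=0$ gives the first branch of (\ref{bound}), and for $\theta_0=\theta_*$ it gives (\ref{gilbert}). The choice $\theta_0=\arctan2\mu$ gives the second branch. It requires $p=(\mu-\arctan2\mu)/\pi$, which is non-negative precisely when $\mu\ge\theta_*$ and can be approximated by rational numbers. Both bounds are thus approached arbitrarily closely.

\section{Beyond the random phase approximation}

For the uniform mode a bound can be obtained without any decoupling. Let the film be any finite system whose Hamiltonian $H_F$ conserves particle number and total spin. It may contain arbitrary interactions and disorder, and any finite number of substrate layers. The rest of the substrate is represented by $N$ wide-band channels, each unfolded into a field that approaches the film for $x<0$ and leaves it for $x>0$:
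\begin{equation}
H=H_F-\frac h2\hat M-i\sum_{a\sigma}\int dx\,\psi^\dagger_{a\sigma}\partial_x\psi_{a\sigma}
+\sum_{ai\sigma}\big[V_{ai}\,\psi^\dagger_{a\sigma}(0)\,d_{i\sigma}+{\rm h.c.}\big].
\label{wide}
\end{equation}
Here $h$ is the Zeeman energy, $S^+=\sum_id^\dagger_{i\up}d_{i\dn}$, and $\hat M=[S^+,S^-]$. The system is in equilibrium at any temperature, $M=\langle\hat M\rangle$, and $\chi(\omega)$ is the exact susceptibility of $S^+$. In this section $N$, $M$ and $\chi$ refer to the whole film, but the result is unchanged if all three are divided by the number of cells.

The idea is to compare the absorbed power with the spin current leaving the film. Similar reasoning with incoming and outgoing currents is familiar for the charge response of mesoscopic conductors.\cite{charge} The fields $\psi^{in}=\psi(0^-)$ and $\psi^{out}=\psi(0^+)$ satisfy $\psi^{out}=\psi^{in}-iVd$, and $\psi(0)$ is their average. With $J=\sum_a\psi^\dagger_{a\up}\psi_{a\dn}$, the tunneling term therefore contributes exactly $J^{in}-J^{out}$ to $dS^+/dt$. If we add a perturbation $-be^{-i\omega t}S^-+{\rm h.c.}$, the equation of motion is
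\begin{equation}
\frac{dS^+}{dt}=-ihS^++ibe^{-i\omega t}\hat M+J^{in}-J^{out}.
\end{equation}
The interactions do not appear, because $H_F$ commutes with $S^+$. The incoming field is not affected by the perturbation, so $\langle J^{in}\rangle=0$. To first order in $b$,
\begin{equation}
\langle J^{out}\rangle=i\big[M+(\omega-h)\chi(\omega)\big]\,be^{-i\omega t}.
\label{jout}
\end{equation}

Now consider the equilibrium spectral functions
\begin{equation}
C_{XY}(\omega)=\int_{-\infty}^{\infty}dt\,e^{i\omega t}\langle[X(t),Y^\dagger(0)]\rangle ,
\end{equation}
where each of $X$ and $Y$ is either $S^+$ or the current $J$ at a point $x>0$. By the fluctuation-dissipation theorem, the matrix $\omega C_{XY}(\omega)$ is positive semidefinite. We calculate its three independent entries.

First, $C_{SS}=2\im\chi$ by definition.

Second, free propagation gives $\psi(x,t)=\psi(x+t'-t,t')$ for $x>0$ and $t'>t-x$. Hence $J(x,t)$ commutes with $S^-(0)$ for $t<x$, and the full commutator coincides with the retarded one. The Kubo formula and equation (\ref{jout}) then give
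\begin{equation}
C_{JS}(\omega)=e^{i\omega x}\big[M+(\omega-h)\chi(\omega)\big].
\end{equation}

Third, propagating two outgoing fields to a common later time shows that $\{\psi_{a\sigma}(x,t),\psi^\dagger_{a'\sigma'}(x,t')\}=\delta_{aa'}\delta_{\sigma\sigma'}\delta(t-t')$. By the fluctuation-dissipation theorem their Fourier components have occupation $f(\epsilon)$, whatever the interactions in the film. The commutator of two bilinears in these fields is again a bilinear, so no higher correlations enter, and
\begin{equation}
C_{JJ}(\omega)=N\int\frac{d\epsilon}{2\pi}\big[f(\epsilon)-f(\epsilon+\omega)\big]=\frac{N\omega}{2\pi}.
\end{equation}

Positivity requires $|C_{JS}|^2\le C_{JJ}C_{SS}$. We have thus shown that
\begin{equation}
\omega\,\im\chi(\omega)\ \ge\ \frac{\pi}{N}\,\big|M+(\omega-h)\chi(\omega)\big|^2
\label{exact}
\end{equation}
for the model (\ref{wide}) at every frequency, field and temperature.

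For $M>0$ we define the exact magnon self-energy by $\chi=M/[h-\omega-\Pi(\omega)]$. Inequality (\ref{exact}) becomes $\omega\im\Pi\ge\mu|\Pi|^2$, or
\begin{equation}
\left|\frac{\Pi(\omega)}{\omega}-\frac{i}{2\mu}\right|\le\frac1{2\mu}.
\label{disc}
\end{equation}
The damping term $\im\Pi$ is at most $\omega/\mu$ for $\omega>0$, and the shift $|\re\Pi|$ is at most half of that. No spin-conserving process in the film, including magnon-magnon and inelastic electron-magnon scattering, can exceed these limits. Setting $\omega=h>0$ in (\ref{exact}) also gives $\im\chi(h)\ge\mu M/h$, a lower bound on the absorption at the Larmor frequency.

For $N=1$, $h=M=0$ and $\omega\to0$, inequality (\ref{exact}) reduces to $\im\chi/\omega\ge\pi\chi(0)^2$. Equality here is the Korringa-Shiba relation for the Anderson impurity at zero temperature,\cite{shiba} so the constant $\pi$ is optimal. That relation is a Fermi liquid property and can fail in other regimes,\cite{burmistrov} whereas (\ref{exact}) needs no such assumption.

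Inequality (\ref{disc}) concerns $q=0$. Suppose that the exact susceptibility has the form $M^2/[Mh+W(q)-Z\omega]$ for small $h$, $q$ and $\omega$. Then $Z/M$ lies in the disc of radius $1/2\mu$ centered at $1+i/2\mu$. For $\mu>1/2$ this gives $\tan\phi\le4\mu/(4\mu^2-1)$, which is the second branch of (\ref{bound}). We have not derived this form beyond the RPA, so the extension to $q\ne0$ is conditional on it.

\section{Spin waves in (100) and (110) overlayers}

We now return to the RPA and to the monolayers of Barbosa et al.\cite{barbosa} The lattice is simple cubic, with unit lattice constant and unit nearest-neighbor hopping, and the hopping between overlayer and substrate is $\alpha$. The in-plane dispersion $e(k)$ and the interplane hopping $w(k)$ are
\begin{align}
(100):&\quad e=2\cos k_x+2\cos k_y,\quad w=1,\nonumber\\
(110):&\quad e=2\cos k_z,\quad w=2\cos(k_\xi/\sqrt2),
\end{align}
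where $\xi$ denotes the $[1\bar10]$ direction. Here we measure the Fermi energy $E_F$ and the HF levels $\epsilon_\sigma$ from the center of the substrate band, and put $x=E_F-e(k)$. There is one open channel where $|x|<2|w|$, and in that region
\begin{equation}
L_\sigma=(1-\alpha^2/2)\,x-\epsilon_\sigma+i\gamma,\qquad\gamma=\alpha^2\sqrt{w^2-x^2/4}.
\end{equation}
Since $\sin\theta=\gamma\Delta/|L_\up L_\dn|$, equation (\ref{phases}) gives
\begin{equation}
\im Z=\frac{\alpha^4\Delta^2}{\pi}\int_{k,\;|x|<2|w|}\frac{w^2-x^2/4}{|L_\up L_\dn|^2}.
\label{imz}
\end{equation}
This is positive for every $\alpha>0$. The link between tunneling and damping, which Barbosa et al. found numerically for several values of $\alpha$, thus holds at any coupling.

Let $\alpha\to0$, with the HF levels tending to those of a free layer that has its majority band below the Fermi level and a non-zero minority Fermi velocity. Then $g\to0$ and $\re Z\to m$, the moment of the free layer. In equation (\ref{imz}), $\gamma/\pi|L_\dn|^2\to\delta(x-\epsilon_\dn)$, and $L_\up\to\Delta$ on the support of the delta function. Therefore
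\begin{equation}
\frac{\Gamma}{E}=\frac{\alpha^2}{m}\int_{k,\;|x|<2|w|}\sqrt{w^2-x^2/4}\;\delta(x-\epsilon_\dn)+o(\alpha^2).
\label{weak}
\end{equation}
The coefficient is non-zero when the minority Fermi line passes through the region of open channels.

This is the case for the parameters of reference \onlinecite{barbosa}, where $E_F=0.15$ and a fraction $0.32$ of the minority band is empty. For the $(100)$ layer, the regions $e>0$ and $e>2$ fill one half and less than one quarter of the zone, respectively. The Fermi line thus has $0<e<2$, and hence $|x|<2$. For the $(110)$ layer, $|x|\le2.15$, while $2|w|$ reaches $4$ along the Fermi line. In both orientations $\Gamma/E$ therefore vanishes as $\alpha^2$.

The $(110)$ overlayer has different spin wave energies along and across its atomic chains.\cite{barbosa} Under conditions (i) and (ii), equation (\ref{pole}) places all of this anisotropy in $W(q)$. At long wavelengths the damping rates have exactly the same anisotropy as the energies, and the peaks in the two directions have the same shape. Their position $W/|Z|$ shows that the substrate shifts them both through the exchange coupling it mediates and through $|Z|$.

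We next verify (ii) for the $(100)$ overlayer with $|E_F|<2$. We exclude only the values $\epsilon_\sigma=\pm(2-\alpha^2)$, at which a surface state sits exactly on a band edge. Each $\rho^\sigma$ depends on energy and wave vector only through their combination $x$. It consists of a H\"older continuous part on $|x|\le2$ and possibly of delta functions outside this interval. The delta functions of the two spins cannot coincide, since $L_\up-L_\dn=\Delta$. They therefore drop out of $P$ for small $q$, $\epsilon$ and $\epsilon'$, and $P$ is H\"older continuous. Their Fermi lines avoid the van Hove contour $e=0$, so the densities of states are bounded.

For this overlayer we can also find the leading wave vector dependence of the Gilbert constant. By equation (\ref{B}) it is
\begin{equation}
\alpha_G(q)=\Delta^2\im B(q,0)/M=\pi\Delta^2P(q;0,0)/M .
\end{equation}
Since this is even in $q$,
\begin{equation}
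\alpha_G(q)-\alpha_G(0)=-\frac{\pi\Delta^2}{2M}\int_k\big[\rho^\up(k+q)-\rho^\up(k)\big]\big[\rho^\dn(k+q)-\rho^\dn(k)\big],
\end{equation}
where only the continuous parts of the spectral densities at the Fermi level enter.

Near the contours $x=\pm2$, which bound the projected Fermi surface of the substrate, put $s=2-|x|$. For $s>0$ we have $\rho^\sigma=\alpha^2\sqrt s\,[1+O(s)]/\pi L_{\sigma\pm}^2$, where $L_{\sigma\pm}=\pm(2-\alpha^2)-\epsilon_\sigma$. The shift by $q$ changes $s$ by $\pm v\cdot q+O(q^2)$, with $v=\nabla e$. The strips $|s|=O(q)$ contribute $O(q^2)$. Beyond them the product of the two differences is $\alpha^4(v\cdot q)^2/(4\pi^2sL_{\up\pm}^2L_{\dn\pm}^2)$, up to terms whose integral is $O(q^2)$. Integrating over $s$ and using the square symmetry, we obtain
\begin{equation}
\alpha_G(q)=\alpha_G(0)-\frac{\alpha^4\Delta^2}{64\pi^3M}\left[\sum_\pm\frac{\oint_{x=\pm2}|v|\,dl}{L_{\up\pm}^2L_{\dn\pm}^2}\right]q^2\ln\frac1q+O(q^2).
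\label{log}
\end{equation}
Wave vector dependent damping by an adjacent metal has been calculated before.\cite{costa,reyes} Equation (\ref{log}) shows that the expansion in even powers of $q$, used for a bulk ferromagnet in reference \onlinecite{costa}, fails for this overlayer at its first correction. The Gilbert constant initially decreases with $q$.

\section{Conclusions}

We have found the largest damping that a metallic substrate can impose on the long-wavelength spin waves of a ferromagnetic overlayer within the RPA. For a stable film with a non-singular Fermi level, $\Gamma/E$ is at most $R(\pi M/N)$ and the Gilbert constant is at most $0.7246\ldots$. Neither bound can be lowered. Overdamping is possible only below about $0.384$ Bohr magnetons per channel, whatever the thickness, orientation or hybridization.

For the uniform mode with wide-band contacts, we have shown that the exact magnon self-energy is confined to a disc fixed by the same ratio $M/N$, for all spin-conserving interactions and all temperatures.

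These results do not cover spin-orbit relaxation or large wave vectors, where other decay channels open. A proof of the many-body bound at non-zero wave vector remains an open problem.

\end{document}
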